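\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\rE}{\mathrm E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\law}{\overset{\mathrm{law}}{=}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title[Spatial averages up to the critical coupling]{Spatial averages of the inverse-square stochastic heat equation up to the critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

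\begin{abstract}
We consider the stochastic heat equation in dimension $d\ge3$ with multiplicative noise of strength $\kappa$, white in time and with spatial covariance $|x|^{-2}$. For $\kappa<\frac{d-2}2$, Kuzgun and Tao found three regimes for the mass of a ball of radius $R$ at time $t$: Gaussian, non-Gaussian and extinct. We prove that the equation is solvable exactly when $\kappa\le\kappa_c$, where $\kappa_c\sim d/\sqrt2$ as $d\to\infty$, and we establish the three regimes in this whole range. We also find the optimal total variation rate in the central limit theorem. It is $\sqrt t/R$, except for a possibly empty interval of couplings in $d=3$. Finally, we show that extinction follows a power law.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $d\ge3$ and $\kappa>0$. This paper concerns the equation
\begin{equation}\label{she}
\partial_tu=\tfrac12\Delta u+\kappa u\dot F,\qquad u_0=1,
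\end{equation}
where $\dot F$ is a centered Gaussian noise on $\R_+\times\R^d$ with covariance $\delta_0(t-s)|x-y|^{-2}$. The equation is invariant under diffusive scaling. Mueller and Tribe \cite{MT} constructed a measure-valued solution $u_t(\dd x)$ by a chaos expansion, which converges in $L^2$ precisely up to
\[
\kappa_2:=\tfrac{d-2}{2}.
\]
Let $B_R$ be the centered ball of radius $R$. For $\kappa<\kappa_2$, Kuzgun and Tao \cite{KT} proved that $u_t(B_R)$ obeys a central limit theorem when $t\ll R^2$, is non-Gaussian when $t=cR^2$, and is $o(R^d)$ in probability when $t\gg R^2$. They asked whether the central limit theorem holds at $\kappa_2$ and whether it can be made quantitative. They also noted that the solution theory is open for $\kappa\ge\kappa_2$.

We first determine when \eqref{she} can be solved. Our notion of solution, given in Section~\ref{s:sol}, is that of \cite{MT} without the second moment condition. A solution is \emph{strong} if it is adapted to the noise.

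\begin{theorem}\label{t:exist}
There is $\kappa_c=\kappa_c(d)$ such that \eqref{she} has exactly one strong solution if $\kappa\le\kappa_c$, and no solution, strong or not, if $\kappa>\kappa_c$. Moreover,
\[
\sup_{1<p\le2}\frac{1}{\sqrt{2p}}\Big(d-\frac2{p-1}\Big)\le\kappa_c\le\frac d{\sqrt2}.
\]
In particular $\kappa_c\ge\kappa_2$, with strict inequality for $d\ge11$, and $\kappa_c=d/\sqrt2-O(\sqrt d)$.
\end{theorem}

For $\kappa\le\kappa_c$, let $u$ be the strong solution and set
\[
p^*=\sup\{p:\E\, u_1(B_1)^p<\infty\},\qquad \sigma^2=\kappa^2\int_{B_1}\int_{B_1}\frac{\dd x\,\dd y}{|x-y|^2}.
\]
By scaling, the total variation distance
\[
D(\delta)=d_{\rm TV}\Big(\frac{u_t(B_R)-|B_R|}{\sqrt t\,R^{d-1}},\ \mathcal N(0,\sigma^2)\Big)
\]
depends only on $\delta=\sqrt t/R$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $0<\kappa\le\kappa_c$.
\begin{enumerate}
\item As $t/R^2\to0$, the central limit theorem holds. If $d\ge4$, or if $d=3$ and $\kappa\le\frac12$, then for all small $\delta$,
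\[
c\,\delta\le D(\delta)\le C\,\delta .
\]
If $d=3$ and $\kappa>\frac12$, then $D(\delta)\le C\delta^{2p^*-3}$. This exponent lies in $(\frac23,1)$ and cannot be increased.
\item If $t=cR^2$, then $R^{-d}u_t(B_R)\law u_c(B_1)$. This variable is non-degenerate and a.s.\ positive, and it has finite moments of all real orders $p\le1+\frac2d$.
\item There is a constant $\lambda=\lambda(d,\kappa)\in[\frac{\kappa^2}{4d},\frac d2]$ such that, as $t/R^2\to\infty$,
\[
\frac{\log\big(R^{-d}u_t(B_R)\big)}{\log(t/R^2)}\longrightarrow-\lambda\quad\text{in }L^1 .
\]
If $\kappa\le\kappa_2$, then also $\lambda\le\frac{\kappa^2}{2(d-2)}$.
\end{enumerate}
\end{theorem}

Part (1) answers both questions of \cite{KT}. To our knowledge, the rates in parts (1) and (3) are new for every $\kappa$.

Here is why Gaussian behavior survives the loss of the second moment. At $t=1$ the first chaos has size $R^{d-1}$. The remainder behaves like a sum of $R^d$ local terms. If these have a $p$-th moment, the sum has size at most $R^{d/p}$ and changes the law by at most $R^{d-(d-1)p}$. We prove that solvability alone forces $p^*\ge1+\frac2d>\frac d{d-1}$. For $d\ge4$ it even forces a moment of order $\frac{d+1}{d-1}$, which is what the rate $R^{-1}$ requires.

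\begin{remark}
We do not compute $\kappa_c$, $p^*$ or $\lambda$ exactly. For $3\le d\le10$ we do not know whether $\kappa_c>\kappa_2$, so the exceptional case in part (1) may be empty. Uniqueness is proved among strong solutions. For any other solution we only show that its conditional expectation given the noise is the strong one.
\end{remark}

\subsection{Spatial averages of SPDEs}
Quantitative central limit theorems for spatial averages go back to Huang, Nualart and Viitasaari \cite{HNV}. For the covariance $|x|^{-\beta}$ with $\beta<2$, the bound $CR^{-\beta/2}$ was proved in \cite{HNVZ}. These works use the Malliavin--Stein method \cite{NP} and need pointwise solutions with higher moments. We also use Stein's equation, but we differentiate in only one Gaussian direction, so a moment of order below two suffices.

The covariance $|x|^{-2}$ is studied in \cite{DHL,CD} with a vanishing coupling, whereas our coupling is fixed. By scaling, part (3) describes the mass of small balls. For the critical two-dimensional stochastic heat flow, that question is treated in \cite{GT,BTZ}.

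\subsection{Directed polymers and multiplicative chaos}
We construct $u$ as a multiplicative chaos on Wiener space, following Kahane \cite{Ka} and \cite{MSZ}. The uniqueness argument is in the spirit of Shamov \cite{Sh}. For lattice polymers in an independent environment, Junk \cite{J} proved that weak disorder implies $p^*\ge1+\frac2d$, and Junk and Lacoin \cite{JL} proved that weak disorder holds at the critical point. These results suggested the corresponding statements here. Our proofs of them rest on convex order and exact scale invariance. Concentration in part (3) comes from a convexity theorem of W.-K.~Chen \cite{Ch}.

\section{Preliminaries}

Constants $c,C>0$ never depend on the cutoff $\eps$ introduced below. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $P_t$ for the heat semigroup with kernel $G_t$, and $Q=[-\frac12,\frac12)^d$. The mass of a measure $\mu$ is $|\mu|$.

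\subsection{Solution theory}\label{s:sol}
Fix a nonzero radial $\phi\ge0$ in $C_c^\infty(B_{1/2})$. Put $\phi_r=r^{-(d+3)/2}\phi(\cdot/r)$ and $K_\eps=\int_\eps^\infty\phi_r*\phi_r\,\dd r$, and normalize $\phi$ so that $K_0(x)=|x|^{-2}$. The function $K_1$ is continuous and positive and equals $|x|^{-2}$ outside $B_1$. Since $K_\eps=\eps^{-2}K_1(\cdot/\eps)$,
\begin{equation}\label{K}
(|x|^2+C\eps^2)^{-1}\le K_\eps(x)\le\min(|x|^{-2},C\eps^{-2}).
\end{equation}
We realize the noise as $\dot F(s,x)=\iint\phi_r(x-y)\xi(s,y,r)\,\dd y\,\dd r$, where $\xi$ is a white noise on $\R_+\times\R^d\times\R_+$.

Consider a filtration with respect to which $\xi$ is white in time. A \emph{solution} is an adapted, vaguely continuous process of nonnegative Radon measures such that $\E u_t(\dd x)=\dd x$ and, for $f\in C_c^2$,
\begin{equation}\label{weak}
\begin{gathered}
u_t(f)=\int f+\frac12\int_0^tu_s(\Delta f)\,\dd s+z_t(f),\\
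z_t(f)=\kappa\int_0^t\!\!\iint u_s\big(f\phi_r(\cdot-y)\big)\,\xi(\dd s,\dd y,\dd r).
\end{gathered}
\end{equation}
The last integrand is required to be a.s.\ square integrable. Thus
\[
\langle z(f)\rangle_t=\kappa^2\int_0^t\!\!\iint\frac{f(x)f(y)}{|x-y|^2}u_s(\dd x)u_s(\dd y)\,\dd s,
\]
which is the martingale problem of \cite{MT}. Conversely, by martingale representation, a solution of that problem with mean $\dd x$ satisfies \eqref{weak} on an extended probability space. The solution is \emph{strong} if it is adapted to the filtration of $\xi$.

Let $\cG_\eps$ be generated by $\xi$ on $\{r>\eps\}$. For a path $W$, set
\[
H_t^\eps(W)=\int_0^t\!\!\iint_{r>\eps}\phi_r(W_s-y)\,\xi(\dd s,\dd y,\dd r),\qquad
e^\eps_t(W)=e^{\kappa H_t^\eps(W)-\kappa^2tK_\eps(0)/2}.
\]
With $\rE_x$ the expectation for Brownian motion started at $x$, define
\[
Z_t^\eps(\mu,g)=\int\mu(\dd x)\,\rE_x[e_t^\eps(W)g(W_t)],\qquad Z^\eps_t(\mu)=Z_t^\eps(\mu,1),\qquad X_t^\eps=Z_t^\eps(Q).
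\]
In either argument a set stands for its indicator, which in the first argument is read as a density. By the Feynman--Kac formula, $u_t^\eps=Z_t^\eps(\R^d,\cdot)$ solves \eqref{weak} with the noise restricted to $r>\eps$. These quantities are $\cG_\eps$-martingales as $\eps\downarrow0$, and we drop $\eps$ to denote their a.s.\ limits. The total mass $Z_t^\eps(\mu)$ is also a martingale in $t$.

We use the Markov property in time, translation invariance, and the identities
\begin{equation}\label{sym}
Z_t^\eps(A,B)\law Z_t^\eps(B,A),\qquad Z_{a^2t}^{a\eps}(aA,aB)\law a^dZ_t^\eps(A,B),
\end{equation}
which come from time reversal and scaling. Also, $\xi(s,y+\gamma_s,r)$ is a white noise for any deterministic path $\gamma$. So if $\gamma\in H^1$, $\gamma_0=0$ and $\Gamma\ge0$ is a path functional, the Cameron--Martin formula gives
\begin{equation}\label{shear}
\int_A\rE_x[e_t^\eps(W)\Gamma(W)]\dd x\law\int_A\rE_x\Big[e_t^\eps(W)\Gamma(W+\gamma)e^{-\int_0^t\dot\gamma\cdot\dd W-\frac12\int_0^t|\dot\gamma|^2}\Big]\dd x.
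\end{equation}

Call $\kappa$ \emph{admissible} if $(X_1^\eps)_{\eps>0}$ is uniformly integrable. By \eqref{sym} and a covering argument, $Z_t^\eps(f,g)$ then converges in $L^1$ for all $t$ and all bounded $f,g$, one of which has compact support. Likewise, for $p>1$ the finiteness of $\E Z_t(A)^p$ does not depend on $t>0$ or on the ball or cube $A$.

For $a\le1$, the Ornstein--Uhlenbeck operator that multiplies the $n$-th chaos by $a^n$ maps $X_t^\eps$ at coupling $\kappa$ to $X_t^\eps$ at coupling $a\kappa$. Hence the admissible couplings form an interval. We define $\kappa_c$ as its supremum.

\subsection{Technical lemmas}
The first lemma is essentially contained in \cite{MT}.

\begin{lemma}\label{l:L2}
If $\kappa\le\kappa_2$, then $\kappa$ is admissible and $\E X_t^2\asymp t^{\alpha/2}$ for $t\ge1$, where $\alpha=\kappa_2-\sqrt{\kappa_2^2-\kappa^2}$. If $\kappa>\kappa_2$, then $\sup_\eps\E(X_1^\eps)^2=\infty$.
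\end{lemma}

\begin{proof}
As $\eps\downarrow0$, $\E(X_t^\eps)^2$ increases to the integral over $(x,y)\in Q^2$ of
\[
\rE_0\exp\Big(\kappa^2\int_0^t|x-y+\sqrt2W_s|^{-2}\dd s\Big).
\]
For $\kappa>\kappa_2$ this is infinite \cite[p.~114]{MT}. For $\kappa\le\kappa_2$, the absolute continuity relation between Bessel laws \cite[Ch.~XI, Ex.~1.22]{RY} shows that it equals $|x-y|^{-\alpha}\rE\rho_{2t}^\alpha$. Here $\rho$ is a Bessel process of dimension $d-2\alpha\ge2$ started at $|x-y|$. The claim follows.
\end{proof}

Write $Y\preceq Y'$ if $\E\Phi(Y)\le\E\Phi(Y')$ for every convex nondecreasing $\Phi$.

\begin{lemma}\label{l:comp}
The following hold for every $\kappa$ and $\eps>0$.
\begin{enumerate}
\item[(i)] If $\mu$ is carried by $aQ$, then $Z_t^\eps(\mu)\succeq(a+1)^{-d}|\mu|X_t^\eps$. If $\mu$ is carried by $Q$, then also
\[
Z_t^\eps(\mu,3Q)\succeq2^{-d}|\mu|Z_t^\eps(Q,Q),\qquad \E Z_t^\eps(\mu)^p\le3^d|\mu|^p\,\E(X_t^\eps)^p\quad(0<p<1).
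\]
\item[(ii)] If $A\subset\ell Q$ and $\ell^2\le t\le2\ell^2$, then $Z_t^\eps(A)\preceq C(d)Z_t^\eps(A,\ell Q)$.
\item[(iii)] For $p\ge1$ and $n>4$,
\[
\Big\|\int_Q\rE_x\Big[e_1^\eps(W)\sup_{s\le1}|W_s-W_0|^n\Big]\dd x\Big\|_p\le C_n\|X_1^\eps\|_p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Average the translates of $\mu$ by $z$ uniform in $(a+1)Q$. The result has density $(a+1)^{-d}|\mu|$ on $Q$. If $a=1$, its density is at most $|\mu|\1_{3Q}$, and $3Q+z\supset Q$. Apply translation invariance and Jensen's inequality. For the last claim use also the subadditivity of $x^p$.

(ii) For $j\in\mathbb Z^d$, apply \eqref{shear} with $\gamma_s=s\ell j/t$. It gives
\[
Z_t^\eps(A,\ell Q+\ell j)\preceq a_jZ_t^\eps(A,\ell Q),\qquad a_j=e^{\sqrt d|j|-|j|^2/4}.
\]
Sum over $j$ using convexity, with $C(d)=\sum_ja_j$.

(iii) By \eqref{shear}, inserting $e^{z\cdot(W_b-W_a)}$ in $X_1^\eps$ multiplies it, in law, by $e^{|z|^2(b-a)/2}$. Take $z$ along the coordinate axes with $|z|=(b-a)^{-1/2}$. Then inserting $|W_b-W_a|^n$ gives norm at most $C_n(b-a)^{n/2}\|X_1^\eps\|_p$. By dyadic chaining and H\"older's inequality,
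\[
\sup_{s\le1}|W_s-W_0|^n\le C_n\sum_{k\ge0}2^k\sum_{0\le i<2^k}|W_{(i+1)2^{-k}}-W_{i2^{-k}}|^n .
\]
Finally $\sum_k2^{2k-kn/2}<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{t:exist}}

The theorem follows from three propositions. For admissible $\kappa$ put $p^*=\sup\{p:\E X_1^p<\infty\}$. By Proposition~\ref{p:sol} and \eqref{sym}, this agrees with the earlier definition.

\begin{proposition}\label{p:mom}
Let $\kappa$ be admissible.
\begin{enumerate}
\item[(a)] $p^*\ge1+\frac2d$.
\item[(b)] $\|X_1\|_p\le C(d)$ for every finite $p\in[1,p^*]$.
\item[(c)] If $\kappa>\kappa_2$, then $p^*<2$. Moreover $p^*>\frac{d+1}{d-1}$ if $d\ge4$, and $p^*>\frac{11}6$ if $d=3$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:sol}
If \eqref{she} has a solution, then $\kappa$ is admissible. If $\kappa$ is admissible, there is exactly one strong solution. It satisfies $u_t(A)=Z_t(\R^d,A)$ for bounded Borel sets $A$.
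\end{proposition}

\begin{proposition}\label{p:bounds}
A coupling $\kappa>d/\sqrt2$ is not admissible. A coupling $\kappa<(d-\frac2{p-1})/\sqrt{2p}$, with $1<p<2$, is admissible.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
By (a) and (b), $\|X_1^\eps\|_{1+2/d}\le C(d)$ for all $\eps$ and all $\kappa<\kappa_c$. For fixed $\eps$ this norm is continuous in $\kappa$. So the bound holds at $\kappa_c$, which is therefore admissible. The rest follows from Lemma~\ref{l:L2} and Propositions~\ref{p:sol} and~\ref{p:bounds}. The lower bound equals $\kappa_2$ at $p=2$, where its logarithmic derivative is $\frac2{d-2}-\frac14$. This is negative for $d\ge11$. The asymptotics follow by taking $p=1+2/\sqrt d$.
\end{proof}

\subsection{Moments}
For integrable $Y\ge0$ and $q\in(0,1]$, let
\[
[Y]_q=\sup_{\Prob(A)=q}\E[Y\mid A]=\inf_{a\in\R}\big\{a+q^{-1}\E(Y-a)_+\big\}.
\]
This functional is subadditive, homogeneous and monotone for $\preceq$. It satisfies $\E Y\le[Y]_q\le q^{-1}\E Y$. By Jensen's inequality,
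\begin{equation}\label{jensen}
\E\Phi(Y)\ge q\,\Phi([Y]_q)\qquad\text{for convex }\Phi\ge0.
\end{equation}
Put $\Theta(y)=\E(yX_1-1)_+$. The key step is a recursion for $\Theta$. It expresses that a large total mass can be produced in any one of $n^{d+2}$ space-time cells.

\begin{lemma}\label{l:rec}
Let $\kappa$ be admissible, $n\ge1$ an integer, $q\in(0,1]$ and $m=[X_{n^2}]_q$. With $c=c(d)$, for all sufficiently small $y>0$,
\[
\Theta(y)\ge n^{d+2}q^2\,\Theta(c\,m^2n^{-d}y).
\]
\end{lemma}

\begin{proof}
Fix $\eps$ and let $m_\eps=[X^\eps_{n^2}]_q\in[1,1/q]$. Put
\[
v_k=Z_k^\eps(nQ,\cdot),\qquad S_k=|v_k|,\qquad T=3n^2,\qquad \tau=\min\{k\in\mathbb N_0:S_k>L\},
\]
with $L$ to be chosen, and let $M\ge L/q$. Split $nQ$ into $n^d$ unit cubes $I$, and let $I^*$ be the concentric cube of side $3$. For $n^2\le k<2n^2$, let $\mu_{k,I}$ be the part of $v_{k+1}$ carried by paths with $W_k\in I$ and $W_{k+1}\in I^*$. Then $\sum_I\mu_{k,I}\le v_{k+1}$.

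Since $S$ is a martingale and $k+1+n^2\le T$,
\begin{align*}
\E(S_T-M)_+&\ge\sum_k\E\big[(S_{k+1+n^2}-M)_+;\ \tau=k+1\big]\\
&\ge q\sum_{k,I}\E\big[(4^{-d}m_\eps|\mu_{k,I}|-M)_+;\ \tau=k+1\big].
\end{align*}
For the second line we conditioned at time $k+1$ and used the superadditivity of $(\cdot-M)_+$ on $\R_+$, Lemma~\ref{l:comp}(i) with $a=3$, and \eqref{jensen}.

The integrand vanishes unless $|\mu_{k,I}|>L$, in which case $S_{k+1}>L$. So the event $\{\tau=k+1\}$ can be replaced by $\{\tau>k\}$. Given the noise up to time $k$, Lemma~\ref{l:comp}(i) and (ii) give $|\mu_{k,I}|\succeq c\,v_k(I)\tilde X$, where $\tilde X$ is an independent copy of $X_1^\eps$. Applying \eqref{jensen} again,
\begin{equation}\label{rec1}
\E(S_T-M)_+\ge q^2\sum_{k,I}\E\big(c\,m_\eps\,[v_k(I)\1_{\tau>k}]_q\,X_1^\eps-M\big)_+ .
\end{equation}

By time reversal and Lemma~\ref{l:comp}(ii),
\[
v_k(I)\law Z_k^\eps(I,nQ)\succeq c_1X_k^\eps\succeq c_1X_{n^2}^\eps ,
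\]
so $[v_k(I)]_q\ge c_1m_\eps$. On the other hand,
\[
[v_k(I)\1_{\tau\le k}]_q\le q^{-1}\E[S_T;\tau\le T],\qquad \Prob(\tau\le T)\le n^d/L .
\]
By uniform integrability we can choose $L$, independently of $\eps$, so that the first bound is at most $c_1/2$. Then $[v_k(I)\1_{\tau>k}]_q\ge c_1m_\eps/2$.

Insert this in \eqref{rec1} and let $\eps\to0$. By \eqref{sym}, $S_T$ converges to a variable distributed as $n^dX_3$, and $X_3\preceq3^{d/2}X_1$. Hence, for all $M\ge L/q$,
\[
\E(3^{d/2}n^dX_1-M)_+\ge n^{d+2}q^2\,\E(c\,m^2X_1-M)_+ .
\]
Divide by $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mom}]
(a) Assume $p^*<\infty$, so that $\Theta>0$. We have $\Prob(X_1>2/y)\le\Theta(y)\le y^p\E X_1^p$ for $p\ge1$. Hence $p^*$ is the supremum of those $p$ for which $\Theta(y)=O(y^p)$ as $y\to0$.

We claim that if $\Theta(y)\ge J\Theta(wy)$ for all $y\le y_0$, then $Jw^{p^*}\le1$. This is clear for $w=1$. Otherwise write $J=w^{-p}$. If $w<1$, iteration gives $\Theta(w^jy_0)\le w^{jp}\Theta(y_0)$. Since $\Theta$ is monotone, $p\le p^*$. If $w>1$, iteration gives $\Theta(w^{-j}y_0)\ge w^{-jp}\Theta(y_0)$, so $p\ge p^*$. In both cases the claim follows.

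With Lemma~\ref{l:rec} we obtain, for all $n$ and $q$,
\begin{equation}\label{weaktype}
q\,[X_{n^2}]_q^{p^*}\le C\,n^{(d(p^*-1)-2)/2}.
\end{equation}
Taking $q=1$ and $n\to\infty$ proves (a).

(b) Let $1<p<p^*$. The variable $Z_{n^2}(nQ)\law n^dX_1$ is a sum of $n^d$ copies of $X_{n^2}$. By superadditivity of $x^p$ and monotonicity in $t$,
\begin{equation}\label{poly}
\E X_t^p\le C\,t^{d(p-1)/2}\,\E X_1^p,\qquad t\ge1.
\end{equation}
Keeping only paths with $W_1\in Q$ and using Lemma~\ref{l:comp}(i), we get
\[
\|X_{k+1}^\eps\|_p\ge2^{-d}\|Z_1^\eps(Q,Q)\|_p\|X_k^\eps\|_p .
\]
Since \eqref{poly} excludes exponential growth in $k$, we must have $\|Z_1^\eps(Q,Q)\|_p\le2^d$. Lemma~\ref{l:comp}(ii) gives $\|X_1^\eps\|_p\le C(d)$. Let $\eps\to0$, and then $p\uparrow p^*$.

(c) Part (b) and Lemma~\ref{l:L2} give $p^*<2$. Let $1<p<p^*$. The decreasing rearrangement of $Y$ at $q$ is at most $[Y]_q$, so \eqref{weaktype} implies
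\[
\|X_{n^2}\|_p\le C_p\,n^{(d(p^*-1)-2)/(2p^*)} .
\]
By Nelson's hypercontractive inequality, $\|X_{n^2}\|_p$ is at least the $L^2$ norm of $X_{n^2}$ at coupling $\kappa_2\sqrt{p-1}$. By Lemma~\ref{l:L2}, that norm is at least $c\,n^{\kappa_2(1-\sqrt{2-p})/2}$. Compare exponents and let $p\uparrow p^*$. After simplification,
\[
(d+2)\sqrt{2-p^*}\le(d-2)p^* .
\]
The left side decreases in $p^*$ and the right side increases. For $d=3$ the inequality fails at $\frac{11}6$. For $d\ge4$ it fails at $\frac{d+1}{d-1}$, because
\[
(d+2)^2(d-3)(d-1)-(d-2)^2(d+1)^2=2d(d-4)(d+1)+8>0.\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Proposition~\ref{p:sol}]
Let $u$ be any solution and $0\le f\in C_c^2$. On $[0,T]$ the local martingale $z(f)$ is bounded below by the integrable variable $-\int f-\frac12\int_0^Tu_s(|\Delta f|)\dd s$. It has mean zero at all times, so it is a martingale.

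Take $h$ continuous with compact support in $\{r>\eps\}$, and set
\[
V_s(x)=\iint\phi_r(x-y)h(s,y,r)\,\dd y\,\dd r,\qquad
\mathcal M_t=e^{i\xi(h\1_{[0,t]})+\frac12\|h\1_{[0,t]}\|_{L^2}^2}.
\]
The martingale $\mathcal M$ is bounded. By It\^o's formula, the complex measure $m_t=\E[\mathcal M_\infty u_t]$ is a bounded distributional solution of
\[
\partial_tm=\tfrac12\Delta m+i\kappa Vm,\qquad m_0=1.
\]
Such a solution is unique, and the same computation applies to $u^\eps$. As $h$ is arbitrary,
\[
\E[u_t(f)\mid\cG_\eps]=u_t^\eps(f).
\]
Hence $u_1^\eps(Q)\law X_1^\eps$ is uniformly integrable. Also $\E[u_t(f)\mid\xi]=\lim_\eps u_t^\eps(f)$, which proves uniqueness of strong solutions.

Conversely, let $\kappa$ be admissible and $f\in C_c^2$. Since $\E|u_s^\eps(g)|\le\|g\|_{L^1}$, the drift term in the equation for $u^\eps$ converges in $L^1$, uniformly on $[0,T]$. So $z_T^\eps(f)$ converges in $L^1$. By Doob's inequality, $z^\eps(f)$ and $u^\eps(f)$ converge uniformly on $[0,T]$ in probability. Using a countable dense family of test functions, we obtain a vaguely continuous adapted limit $u$ with mean $\dd x$.

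The convergence of the continuous martingales $z^\eps(f)$ implies that their integrands converge in $L^2(\dd s\,\dd y\,\dd r)$ in probability. For each $(s,y,r)$ the integrands also converge in $L^1(\Omega)$ to $\kappa u_s(f\phi_r(\cdot-y))$. This function is therefore a.s.\ square integrable, and \eqref{weak} holds. Approximating $\1_A$ in $L^1(\R^d)$ gives the formula for $u_t(A)$.
\end{proof}

The computation of $m_t$ for $u$ is valid for every $h\in L^2$ with bounded $V$. Projecting $h$ onto the Gaussian space of $F$ does not change $V$. So the strong solution is a function of $F$ alone, and it does not depend on $\phi$. For $\kappa\le\kappa_2$ it is the chaos series of \cite{MT}.

\subsection{Bounds on the critical coupling}
For the upper bound we compare the noise with a spatially linear one. The interpolation is of the type used for planted spin glasses \cite{KM}.

\begin{proof}[Proof of Proposition~\ref{p:bounds}, first assertion]
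Let $\nu$ be the law of Brownian motion on $[0,t]$, started uniformly in $Q$ and conditioned to stay in $B_M$. Let $b>0$, and let $\beta$ be a $d$-dimensional Brownian motion independent of $\xi$. Put
\[
g_\theta(W)=\sqrt\theta\,\kappa H_t^\eps(W)+\sqrt{1-\theta}\;b\int_0^tW_s\cdot\dd\beta_s,\qquad
w_\theta=e^{g_\theta-\E g_\theta^2/2},\qquad \cZ_\theta=\int w_\theta\,\dd\nu .
\]
Gaussian integration by parts gives
\[
\frac{\dd}{\dd\theta}\E[\cZ_\theta\log\cZ_\theta]=\frac12\iint\int_0^t\big(\kappa^2K_\eps(W_s-W_s')-b^2W_s\cdot W_s'\big)\dd s\,\dd\Pi_\theta .
\]
Here $\dd\Pi_\theta=\E[\cZ_\theta^{-1}w_\theta(W)w_\theta(W')]\,\dd\nu\,\dd\nu$ is a probability measure whose marginals both equal $\nu$. By \eqref{K},
\[
\kappa^2K_\eps(x)+\tfrac{b^2}2|x|^2\ge\sqrt2\kappa b-Cb^2\eps^2 .
\]
Therefore
\[
\E[\cZ_1\log\cZ_1]\ge\E[\cZ_0\log\cZ_0]-\frac{b^2}2\int_0^t\nu(|W_s|^2)\,\dd s+t\Big(\frac{\kappa b}{\sqrt2}-Cb^2\eps^2\Big).
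\]

Now $\cZ_0$ is the density, relative to Wiener measure, of the law of $Y=\beta+b\int_0^\cdot W_s\,\dd s$, where $W\sim\nu$ is independent of $\beta$. By Duncan's formula \cite{Du},
\[
\E[\cZ_0\log\cZ_0]=\frac{b^2}2\int_0^t\E|\hat W_s|^2\dd s,\qquad \hat W_s=\E[W_s\mid Y_r,\,r\le s].
\]
Conditional expectation minimizes the mean square error. So $\E|\hat W_s|^2\ge\nu(|W_s|^2)-\E|\eta_s|^2$, where $\eta_s=W_s-\int_0^se^{-b(s-r)}\dd Y_r$.

Let $M\to\infty$. Then $\cZ_1\to X_t^\eps$ in $L^2$. For the unconditioned path, $\dd\eta=-b\eta\,\dd s+\dd W-\dd\beta$, so $\E|\eta_s|^2\le de^{-2bs}+d/b$. Letting $\eps\to0$ as well,
\[
\sup_\eps\E[X_t^\eps\log X_t^\eps]\ge b\Big(t\Big(\frac\kappa{\sqrt2}-\frac d2\Big)-\frac d4\Big).
\]
If $\kappa>d/\sqrt2$, fix a large $t$ and let $b\to\infty$. The supremum is infinite, so $\kappa$ is not admissible by Proposition~\ref{p:mom}(a).
\end{proof}

For the lower bound we need an inequality between Gaussian smoothings. For a finite measure $\nu$ and $a>0$, let
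\[
N_p(a;\nu)=\frac{\|P_{1/a}\nu\|_{L^p}^p}{\|G_{1/a}\|_{L^p}^p}=\Big(\frac{pa}{2\pi}\Big)^{d/2}\int\Big(\int e^{-a|x-y|^2/2}\nu(\dd y)\Big)^p\dd x .
\]
Such quantities appear in heat-flow monotonicity arguments \cite{BCT}. Let $\nu_{a,x}$ be the probability measure proportional to $e^{-a|x-y|^2/2}\nu(\dd y)$. Completing the square gives
\begin{equation}\label{semi}
\int(P_{1/a}\nu(x))^p\,N_p(h;\nu_{a,x})\,\dd x=\|G_{1/a}\|_{L^p}^p\,N_p(a+h;\nu).
\end{equation}
We write $\Var\nu$ for the trace of the covariance matrix of a probability measure $\nu$.

\begin{lemma}\label{l:young}
If $\nu$ is a probability measure and $1<p<2$, then $N_2(a;\nu)\le N_p(\frac a{p-1};\nu)$.
\end{lemma}

\begin{proof}
By approximation, assume that $\nu$ has compact support. We use the sharp Young inequality \cite{Be,BL}. For $p<r\le\infty$, the norm of $P_s:L^p\to L^r$ is attained at $G_\tau$ with $\tau/(\tau+s)=r'/p'$, where primes denote conjugate exponents. Apply this to $P_\tau\nu$. The case $r=2$ gives
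\begin{equation}\label{y2}
N_2(a;\nu)\le N_p\Big(\frac p2\cdot\frac a{p-1};\nu\Big)^{2/p}.
\end{equation}
The case $r=\infty$ and Jensen's inequality give
\begin{equation}\label{yinf}
N_p(h;\nu)\ge\sup_x\Big(\int e^{-h|x-y|^2/(2p')}\nu(\dd y)\Big)^p\ge e^{-(p-1)h\Var\nu/2}.
\end{equation}
For a standard Gaussian vector $\zeta$,
\[
N_p(h;\nu)=\E\Big(\int e^{\sqrt{h/p}\,\zeta\cdot y-h|y|^2/2}\nu(\dd y)\Big)^p=1-\frac{p-1}2h\Var\nu+o(h),
\]
uniformly over measures supported in a fixed ball. So \eqref{yinf} is an equality to first order in $h$.

Let $\ell(a)=\log N_p(a;\nu)$. Apply the last two displays to $\nu_{a,x}$ in \eqref{semi} and use Jensen's inequality. This gives $\ell(a+h)\ge\ell(a)+h\ell'(a)$ for all $h>0$. As $\ell$ is smooth, it is convex. Since $\ell(0+)=0$, we get $\ell(\frac p2b)\le\frac p2\ell(b)$ for all $b>0$. Combine this with \eqref{y2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bounds}, second assertion]
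Put $m=d(p-1)/2$, which exceeds $1$ by assumption. Since $N_2(h;\nu)=\iint e^{-h|y-y'|^2/4}\dd\nu\,\dd\nu$, Lemma~\ref{l:young} gives, for probability measures $\nu$,
\[
\mathcal E(\nu):=\iint\frac{\nu(\dd y)\nu(\dd y')}{|y-y'|^2}\le\frac{p-1}4\int_0^\infty N_p(h;\nu)\,\dd h .
\]
Use \eqref{semi} and substitute $1/r=1/\tau+h$. For every finite measure $v$,
\begin{equation}\label{energy}
\int(P_\tau v)^p\,\mathcal E(v_{1/\tau,x})\,\dd x\le\frac{p-1}4\int_0^\tau\Big(\frac r\tau\Big)^m\|P_rv\|_{L^p}^p\frac{\dd r}{r^2}.
\end{equation}

Let $v_t=Z_t^\eps(Q,\cdot)$ and $A(t,\tau)=\E\|P_\tau v_t\|_{L^p}^p$. Apply It\^o's formula to the $p$-th power of the positive martingale $s\mapsto P_{\tau+t-s}v_s(x)$. By \eqref{K} and \eqref{energy},
\[
A(t,\tau)\le A(0,t+\tau)+b\int_0^t\int_0^{\tau+t-s}\Big(\frac r{\tau+t-s}\Big)^mA(s,r)\frac{\dd r}{r^2}\,\dd s,\qquad b=\frac{p(p-1)^2\kappa^2}8 .
\]
Set $\gamma=(m-1)/2$ and $S=\sup_{t\le1,\tau>0}\tau^\gamma A(t,\tau)$. For fixed $\eps$ this is finite, because $\|P_\tau v_t(x)\|_2\le C_\eps P_{t+\tau}\1_Q(x)$. Inserting $A(s,r)\le Sr^{-\gamma}$ and integrating, we find
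\[
S\le C+b\gamma^{-2}S .
\]
The assumption on $\kappa$ is exactly $b<\gamma^2$. So $S$ is bounded uniformly in $\eps$, and hence so is $\E Z_1^\eps(Q,Q)^p\le CA(1,1)$. Lemma~\ref{l:comp}(ii) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

Throughout this section $\kappa\le\kappa_c$. By \eqref{sym}, $R^{-d}u_t(B_R)\law Z_{t/R^2}(B_1)$.

\subsection{Central limit theorem}
We may take $t=1$ and $R=1/\delta$ large. Let $p=\frac{d+1}{d-1}$, except when $d=3$ and $\kappa>\frac12$, where we let $p=p^*\in(\frac{11}6,2)$. By Lemma~\ref{l:L2} and Proposition~\ref{p:mom}, in all cases
\[
\E X_1^p<\infty,\qquad \tfrac d{d-1}<p\le2,\qquad p<\tfrac d{d-2}.
\]

For a path functional $\Gamma$ and $\eps\le1$, put
\[
U^\eps[\Gamma]=\int_{B_R}\rE_x[e_1^\eps(W)\Gamma(W)]\,\dd x,\qquad U^\eps=U^\eps[1].
\]
Then $U^\eps$ converges in $L^p$ to a variable $U\law u_1(B_R)$. Write the first chaos of $U^1$ as $s_RN$, with $N$ standard Gaussian and
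\[
s_R^2=\kappa^2\int_0^1\iint_{B_R^2}P_{2s}K_1(x-y)\,\dd x\,\dd y\,\dd s.
\]
Replacing $K_1$ by $|\cdot|^{-2}$ changes this by $O(R^d)$. Next, $\sup_x\int_{B_R}|x-y|^{-2}\dd y\le CR^{d-2}$ and $|B_R\triangle(B_R+a)|\le CR^{d-1}|a|$. So removing $P_{2s}$ changes it by $O(R^{2d-3})$. Consequently
\begin{equation}\label{vs}
\varsigma:=\sigma R^{d-1}/s_R=1+O(1/R).
\end{equation}

\begin{lemma}\label{l:loc}
Uniformly in $\eps\le1$, $R\ge1$ and $|\Gamma|\le1$,
\begin{gather*}
\|U^\eps[\Gamma]-U^1[\Gamma]\|_p\le CR^{d/p},\qquad \Var U^1[\Gamma]\le CR^{2d-2},\\
\big\|U^1-|B_R|-s_RN\big\|_2\le CR^{d/p}.
\end{gather*}
\end{lemma}

\begin{proof}
For $j\in\mathbb Z^d$, let $\xi_j$ be the noise on $\{y\in Q+j,\ r\le1\}$, and let $\E_j$ integrate out $\xi_j$. Let $O_j$ be the set of paths that come within distance $\frac12$ of $Q+j$. The weight of any other path does not depend on $\xi_j$. By Lemma~\ref{l:comp}(iii) with $n=d+2$,
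\[
\|U^\eps[\Gamma]-\E_jU^\eps[\Gamma]\|_p\le2\|U^\eps[\1_{O_j}]\|_p\le C\sum_{i\in\mathbb Z^d:\,(Q+i)\cap B_R\ne\emptyset}(1+|i-j|)^{-d-2}.
\]
The $p$-th powers of these bounds sum to $O(R^d)$. Starting from $\cG_1$, reveal the $\xi_j$ one at a time. This writes $U^\eps[\Gamma]-U^1[\Gamma]$ as a sum of martingale differences $d_j$ whose norms obey the same bounds. The inequality $\E|\sum d_j|^p\le2\sum\E|d_j|^p$ of \cite{vBE} proves the first claim.

For independent Brownian motions from $x$ and $y$, let $\beta=\kappa^2\int_0^1K_1(W_s-W_s')\dd s$. This variable is bounded, and $\rE\beta^k\le C(1+|x-y|)^{-2k}$ for $k=1,2$. Hence
\[
\Var U^1[\Gamma]\le\iint_{B_R^2}\rE(e^\beta-1)\le CR^{2d-2}.
\]
The square of the last norm in the lemma equals
\[
\iint_{B_R^2}\rE(e^\beta-1-\beta)\le C(R^d+R^{2d-4}\log(2R))\le CR^{2d/p}.\qedhere
\]
\end{proof}

\subsubsection{Upper bound}
Define
\[
A(W)=\kappa\,\E[H_1^\eps(W)N]=\frac{\kappa^2}{s_R}\int_0^1(K_1*P_s\1_{B_R})(W_s)\,\dd s .
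\]
Then $0\le A\le C/R$ and $\int_{B_R}\rE_xA\,\dd x=s_R$. Split $\xi$ into $N$ and its orthogonal part $\xi^\perp$. The weight $e_1^\eps(W)$ is the product of $e^{AN-A^2/2}$ and a mean-one function of $\xi^\perp$. In particular $\partial_NU^\eps=U^\eps[A]$. Put
\[
\cX=\frac{U^\eps-|B_R|}{s_R},\qquad \cR=\cX-N,\qquad Y=\E[\cR\mid\xi^\perp].
\]
Thus $\partial_N\cR=(U^\eps[A]-\E U^\eps[A])/s_R$. Lemma~\ref{l:loc} and the one-dimensional Gaussian Poincar\'e inequality in $L^p$ give
\begin{equation}\label{rem}
\E|\cR|^p\le CR^{d-(d-1)p},\qquad \|\cR-Y\|_p\le C\|\partial_N\cR\|_p\le C/R .
\end{equation}

For continuous $h:\R\to[0,1]$, Stein's equation $g'(x)-xg(x)=h(x)-\E h(N)$ has a solution with $|g|,|g'|\le2$ \cite[Ch.~3]{NP}. Integrate by parts in $N$, and note that $Y$ is centered and independent of $N$. We get
\[
\E h(N)-\E h(\cX)=\E[g'(\cX)\partial_N\cR]+\E\big[\cR\,(g(\cX)-g(N))\big]+\E[(\cR-Y)g(N)].
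\]
The integrand in the middle term is at most $4\min(\cR^2,|\cR|)\le4|\cR|^p$ in absolute value. Let $\eps\to0$ and use \eqref{vs} and \eqref{rem}:
\[
D(1/R)\le C\big(R^{-1}+R^{d-(d-1)p}\big).
\]
This proves both upper bounds in part (1).

From now on $\cX,\cR,Y$ denote the limits as $\eps\to0$. They satisfy the bounds on $\cR$ and $\cR-Y$ in \eqref{rem}. We write $D=D(1/R)$, which is the distance between $\cX$ and $\mathcal N(0,\varsigma^2)$.

\subsubsection{Lower bound}
Fix $\theta\in\R$ and let $\varphi(\theta)=\E e^{i\theta Y}$. By \eqref{rem}, $\E|Y|^p\to0$, so $\|e^{i\theta Y}-1\|_{p'}\to0$. Also $\E|\cR-Y|^p=o(1/R)$. Expanding $\cX=N+Y+(\cR-Y)$ in the last term and using H\"older's inequality,
\[
\E e^{i\theta\cX}=e^{-\theta^2/2}\varphi(\theta)+i\theta\,\E[\cR e^{i\theta N}]+o(1/R).
\]
The factorization of the weights gives
\[
e^{\theta^2/2}\,\E[\cR e^{i\theta N}]=\frac1{s_R}\int_{B_R}\rE_x[e^{i\theta A}-1-i\theta A]\,\dd x=-\theta^2b_R+O(R^{-2}),
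\]
where $b_R=(2s_R)^{-1}\int_{B_R}\rE_xA^2\,\dd x$. We have $b_R\le C/R$, and by Cauchy--Schwarz $b_R\ge s_R/(2|B_R|)\ge c/R$. Thus
\[
e^{\theta^2/2}\,\E e^{i\theta\cX}=\varphi(\theta)-i\theta^3b_R+o(1/R).
\]
The left side is within $2e^{\theta^2/2}D$ of the real number $e^{\theta^2(1-\varsigma^2)/2}$. Hence, for each fixed integer $k\ge1$,
\[
|1-\varphi(1)|\le C(D+1/R),\qquad \operatorname{Im}\varphi(k)\ge ck^3/R-2e^{k^2/2}D-o(1/R).
\]
For any characteristic function, $|1-\varphi|^{1/2}$ is subadditive, so $|1-\varphi(k)|\le k^2|1-\varphi(1)|$. Choosing $k\ge2C/c$ gives $D\ge c'/R$ for large $R$.

\subsubsection{The case $d=3$, $\kappa>\frac12$}
Recall that $p=p^*$ here. The ball $B_R$ contains $M\asymp R^3$ disjoint unit cubes. Kahane's inequality \cite{Ka} states that lowering the covariance kernel pointwise lowers the total mass of a multiplicative chaos in convex order. Use independent noises for paths starting in different cubes, and no noise for the remaining paths. Since $K_\eps\ge0$, letting $\eps\to0$ gives
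\[
\E(U-|B_R|-a)_+\ge\E\Big(\sum_{j\le M}(X^{(j)}-1)-a\Big)_+,
\]
where the $X^{(j)}$ are independent copies of $X_1$.

Take $a=s_R\log R$. Since $p>\frac32$, we have $M\,\E[X_1;X_1>3a]=o(a)$ and $M\,\Prob(X_1>3a)=o(1)$. Restrict to the disjoint events on which exactly one $X^{(j)}$ exceeds $3a$, and apply Jensen's inequality to the other summands. The right side is then at least $\frac M2\E(X_1-3a)_+$. By the description of $p^*$ in terms of $\Theta$, along some sequence $R\to\infty$,
\[
\E(\cX-\log R)_+\ge cR^3\,\Theta\big(1/(3a)\big)\ge R^{3-2p-o(1)} .
\]
On the other hand, \eqref{rem} and H\"older's inequality give
\[
\E(\cX-\log R)_+\le\E(N-\log R)_++CR^{(3-2p)/p}\,\Prob(\cX>\log R)^{1-1/p}.
\]
Gaussian tails at $\log R$ decay faster than any power of $R$. So $\Prob(\cX>\log R)$, and hence $D$, is at least $R^{3-2p-o(1)}$ along this sequence. This completes the proof of part (1).

\subsection{The diffusive scale and extinction}
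We use the following theorem \cite[Theorem~1]{Ch}. Let $\zeta$ be a standard Gaussian vector and let $\Psi$ be convex and Lipschitz. Then $p\mapsto p^{-1}\log\E e^{p\Psi(\zeta)}$, extended by $\E\Psi(\zeta)$ at $p=0$, is convex on $\R$.

Choose an orthonormal basis $(h_i)$ for $\xi$ such that each $h_i$ is supported away from $r=0$. The conditional expectation of $X_t$ given $\xi(h_1),\dots,\xi(h_n)$ is a mixture of exponentials of linear forms with bounded coefficients. Its logarithm is therefore convex and Lipschitz. Put $p_0=1+\frac2d$, so that $\E X_t^{p_0}<\infty$ by Proposition~\ref{p:mom}. By martingale convergence,
\[
\Lambda_t(p)=p^{-1}\log\E X_t^p,\qquad \Lambda_t(0)=\E\log X_t,
\]
is a pointwise limit of finite convex functions on $(-\infty,p_0]$. Since $\Lambda_t(1)=0$ and $\Lambda_t(p_0)<\infty$, it is finite and convex there.

We have $d^{-1/2}Q\subset B_1\subset2Q$ and $Z_t(aQ)\law a^dX_{t/a^2}$. Hence $u_c(B_1)$ has all moments of order at most $p_0$, including negative ones. It is non-degenerate because its conditional expectation $u_c^1(B_1)$ has positive variance. This proves part (2). By the same inclusions, it suffices to prove part (3) for $X_t$ as $t\to\infty$.

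\subsubsection{Concentration}
Let $\ell_t=-\E\log X_t\ge0$. Convexity and \eqref{poly} give
\begin{equation}\label{ell}
\ell_t\le\frac{\Lambda_t(p_0)}{p_0-1}\le\frac d2\log t+C,\qquad t\ge1.
\end{equation}
If $\kappa\le\kappa_2$, we may use the exponent $2$ instead of $p_0$. Lemma~\ref{l:L2} then gives $\ell_t\le\frac\alpha4\log t+C$, and $\alpha\le2\kappa^2/(d-2)$.

For $0<p<1$, Jensen's inequality and convexity give
\begin{equation}\label{sandwich}
-\ell_t\le\Lambda_t(p)\le-(1-p)\ell_t .
\end{equation}
Thus $\E e^{p(\log X_t+\ell_t)}\le e^{p^2\ell_t}$. Taking $p=(2+\ell_t)^{-1/2}$,
\[
\E|\log X_t+\ell_t|=2\,\E(\log X_t+\ell_t)_+\le C\sqrt{2+\ell_t}=O(\sqrt{\log t}).
\]
It remains to show that $\ell_t/\log t$ has a limit $\lambda\ge\kappa^2/(4d)$.

\subsubsection{Existence of the exponent}
Fix $p,\eta\in(0,1)$. The function $m(t)=\E X_t^p$ is nonincreasing. For $t,s\ge1$, split the mass at time $t$ among the cubes $J$ of a grid of side $\sqrt t$. Use subadditivity of $x^p$ and the last claim of Lemma~\ref{l:comp}(i), rescaled. Letting $\eps\to0$,
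\[
m(2ts)\le m(t+ts)\le3^dm(s)\sum_J\E Z_t(Q,J)^p .
\]
Each summand is at most $m(t)$ and at most $(\E Z_t(Q,J))^p$. By Gaussian decay, $\sum_J(\E Z_t(Q,J))^{p\eta}$ is bounded uniformly in $t\ge1$. Therefore
\[
m(2ts)\le C_{p,\eta}\,m(t)^{1-\eta}\,m(s).
\]
Iterating in $s$, we obtain for every $t\ge1$
\[
\limsup_{s\to\infty}\frac{\log m(s)}{\log s}\le\frac{\log C_{p,\eta}+(1-\eta)\log m(t)}{\log(2t)} .
\]
Take the lower limit as $t\to\infty$, and then let $\eta\to0$. This shows that $\Lambda_t(p)/\log t$ converges. Letting $p\to0$ in \eqref{sandwich} and using \eqref{ell}, we see that $\ell_t/\log t$ converges too. Its limit $\lambda$ satisfies the stated upper bounds.

\subsubsection{Lower bound on the exponent}
We use the classical tilt symmetry of directed polymers. Let $\mu_s=Z_s^\eps(Q,\cdot)/X_s^\eps$. By \eqref{shear} with $\dot\gamma=z$,
\[
\E\log\int e^{z\cdot y}\mu_s(\dd y)=\frac{s|z|^2}2+\E\log\int e^{z\cdot x}\mu_s'(\dd x),
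\]
where $\mu_s'$ is the weighted law of the starting point, carried by $Q$. Take second differences at $z=0$ in each coordinate and apply Fatou's lemma. This gives $\E\Var\mu_s\le d(s+1)$. By It\^o's formula, \eqref{K} and Jensen's inequality,
\[
\ell_t\ge-\E\log X_t^\eps=\frac{\kappa^2}2\int_0^t\E\iint K_\eps(x-y)\,\dd\mu_s\,\dd\mu_s\,\dd s\ge\frac{\kappa^2}2\int_0^t\frac{\dd s}{2d(s+1)+C\eps^2}.
\]
Hence $\lambda\ge\kappa^2/(4d)$, and Theorem~\ref{t:main} is proved. \qed

\end{document}
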